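\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Ar}{\mathrm{Area}}

\begin{document}

\title{The Willmore Flow of Tori of Revolution beyond $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dall'Acqua, M\"uller, Sch\"atzle and Spener proved that the Willmore flow takes every torus of revolution in $\R^3$ with energy at most $8\pi$ to the Clifford torus. We extend this to every codimension and raise the threshold above $8\pi$ in every conformal class. If $L$ is the hyperbolic length of the profile curve, the optimal threshold is $8\pi+(16\pi+o(1))Le^{-L/2}$ as $L\to\infty$. In $\R^3$ and for large $L$ it is exactly the least energy of a figure-eight torus of the same conformal class. We also show that the convergence is exponential, and that the longest waiting time for tori of unit area and energy at most $8\pi-\varepsilon$ is asymptotic to $(\log\varepsilon)^2/(32\pi)^2$.
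\end{abstract}

\maketitle

\section{Introduction}

The \emph{Willmore energy} of a closed immersed surface $f\colon\Sigma\to\R^n$ and the \emph{Willmore flow} are given by
\begin{equation}\label{eq:flow}
\W(f)=\frac14\int_\Sigma|H|^2\,d\mu_f,\qquad \partial_tf=-\big(\Delta H+Q(\mathring A)H\big),
\end{equation}
where $H$ is the trace of the second fundamental form. We always consider the maximal solution, defined on $[0,T)$. We say that it \emph{converges} if $T=\infty$ and $f(t)$ converges smoothly after reparametrization.

Kuwert and Sch\"atzle \cite{KS1,KS2,KS3} proved convergence for spheres in $\R^3$ with $\W\le8\pi$, and Blatt \cite{Blatt} showed that this bound is sharp. The corresponding theorem for tori of revolution in $\R^3$ is due to Dall'Acqua, M\"uller, Sch\"atzle and Spener \cite[Theorem 1.3]{DMSS}: if $\W(f_0)\le 8\pi$, the flow converges to a rescaled and translated Clifford torus. A second proof is given in \cite{DMRS}. That article also obtains convergence at large energies, but for a different flow, which keeps the conformal class fixed.

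The number $8\pi$ cannot be replaced by a larger constant. If the profile curve has turning number zero, like a figure eight, then the flow never converges, and the energy of such tori comes arbitrarily close to $8\pi$ \cite[Section 3.6]{DMSS}. However, the conformal classes of these examples degenerate. We therefore ask for the best threshold for initial data of a given conformal class.

\begin{definition}
Let $n\ge3$ and let $\Hyp=\R^{n-2}\times(0,\infty)$ carry the hyperbolic metric. The \emph{torus of revolution} whose \emph{profile curve} is the smooth closed immersed curve $\gamma=(x,r)$ in $\Hyp$ is
\[
F_\gamma(u,v)=\big(x(u),\,r(u)\cos2\pi v,\,r(u)\sin2\pi v\big)\in\R^n .
\]
We write $L$ for the hyperbolic length of $\gamma$. We call $F_\gamma$ a \emph{Clifford torus} if $\gamma$ is a once covered circle of hyperbolic curvature $\sqrt2$.
\end{definition}

The conformal class of $F_\gamma$ is rectangular with side ratio $L/2\pi$. Clifford tori are M\"obius images of $\mathbb S^1\times\mathbb S^1\subset\R^4$, and for $n=3$ they are precisely the limits in \cite{DMSS}. Our main result is the following.

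\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\vartheta<1$. There are $c=c(n)>0$ and $L_0=L_0(n,\vartheta)$ such that the Willmore flow of a torus of revolution $f_0$ in $\R^n$ converges to a Clifford torus in each of the following cases, where $L$ is the initial length:
\begin{enumerate}
\item $\W(f_0)\le8\pi+cLe^{-L/2}$;
\item $\W(f_0)\le8\pi+16\pi\vartheta Le^{-L/2}$ and $L\ge L_0$.
\end{enumerate}
For $\vartheta>1$ the second assertion is false in every dimension.
\end{theorem}

In $\R^3$ we can determine the threshold exactly. Let $\W_8(L)$ be the infimum of $\W(F_\gamma)$ over planar profile curves of length $L$ and turning number zero. By the result quoted above, no threshold larger than $\W_8(L)$ is possible.

\begin{theorem}\label{thm:exact}
Let $n=3$. We have $\W_8(L)=8\pi+(16\pi+o(1))Le^{-L/2}$ as $L\to\infty$. There are $\vartheta>1$ and $L_0$ such that, if $L\ge L_0$ and $\W(f_0)\le8\pi+16\pi\vartheta Le^{-L/2}$, the flow converges to a Clifford torus if and only if the turning number of the profile curve is not zero. In particular, for all large $L$,
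\[
\W(f_0)<\W_8(L)
\]
implies convergence to a Clifford torus, and this threshold is optimal.
\end{theorem}

Our third result makes the convergence quantitative. Fix a level $w\in(2\pi^2,8\pi)$. Let $t(\varepsilon)$ be the supremum, over all tori of revolution in $\R^n$ with area $1$ and $\W\le8\pi-\varepsilon$, of the first time at which $\W(f(t))\le w$.

\begin{theorem}\label{thm:time}
As $\varepsilon\to0$,
\[
t(\varepsilon)=(1+o(1))\Big(\frac{\log\varepsilon}{32\pi}\Big)^2 .
\]
Along each of these flows $\W(f(t))-2\pi^2\le Ce^{-(t-t(\varepsilon))/C}$, and the area stays between $1/C$ and $C$, where $C=C(n,w)$.
\end{theorem}

The constants $c$ and $L_0$ come from compactness arguments and are not explicit. We do not know whether $\W_8(L)$ is the exact threshold for every $L$.

Above $8\pi$ the energy no longer bounds $L$, so the argument of \cite{DMSS} is not available. A torus with large $L$ and energy near $8\pi$ has two catenoidal necks, pointing in directions $a,b\in\mathbb S^{n-3}$. We show that its energy is, to leading order, $8\pi-16\pi(a\cdot b)Le^{-L/2}$ plus a nonnegative excess. The danger is that the flow spends the excess on closing a neck. We derive a linear limit equation in which the necks act as point forces, and deduce from it that the energy falls below $8\pi$ before a neck can close.

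Several ingredients have predecessors. The passage to elastic curves and the use of their Killing fields go back to Langer and Singer \cite{LS1,LS2}. The length bound below $8\pi$ in $\R^3$ and the figure-eight examples are due to M\"uller and Spener \cite{MSp}. Qualitative descriptions of the degeneration at $8\pi$ can be found in \cite{Sch,SSW}, and the interaction of catenoids with spheres is exploited in \cite{MBS}. The flux used below is the rotationally symmetric case of Rivi\`ere's conservation law \cite{Riv}. Bounding the motion by the dissipated energy is in the spirit of \cite{BK}, and gradient inequalities near bubbling configurations were proved for another functional in \cite{MRS}.

Section 2 collects formulas and treats Willmore tori of revolution in higher codimension. Section 3 contains the analysis of the necks, the optimality examples and the proofs of the theorems. Section 4 gives an application to conformally constrained minimization.

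\section{Geometric preliminaries}

\subsection{Notation}
A prime denotes differentiation with respect to hyperbolic arc length $s$. We write $v=(v^x,v^r)$ for $v\in\R^{n-2}\times\R$, and $\mathbf e=(0,1)$. Let $\tg=\gamma'/r=(\xi,\tau)$ be the unit tangent, let $N=\mathbf e-\tau\tg$, and let $\nabla$ be the normal part of $d/ds$. Set
\[
\kappa=\tg'+N,\qquad h=\tg'-N .
\]
Then $\kappa$ is the hyperbolic curvature vector, written in the orthonormal frame $r\partial_i$, and $H=h/r$ is the mean curvature vector of $F_\gamma$. We have
\begin{equation}\label{eq:bog}
|\kappa|^2=|h|^2+4\tau',
\end{equation}
and hence
\begin{equation}\label{eq:E}
\E(\gamma):=\oint|\kappa|^2ds=\oint\big(|\tg'|^2+|\xi|^2\big)ds=\frac2\pi\W(F_\gamma).
\end{equation}
So $\W=8\pi$ corresponds to $\E=16$, and Clifford tori have $\E=4\pi$. Since $r\nabla H=\nabla\kappa+\tau\kappa$, the gradient of $\E$ can be written in the two forms
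\begin{equation}\label{eq:g}
g:=2\nabla^2\kappa+|\kappa|^2\kappa-2\kappa=r\big(2\nabla^2H+\langle\kappa,H\rangle\kappa\big).
\end{equation}
The derivative of $2\nabla H+\langle H,\kappa\rangle\tg$ is $g/r-\langle H,\kappa\rangle\mathbf e$. The horizontal part $F$ of this vector, the \emph{flux}, therefore satisfies $F'=g^x/r$. Explicitly,
\begin{equation}\label{eq:flux}
F=2(H^x)'+\big(4H^r+3\langle H,h\rangle\big)\xi=\frac{2(\kappa^x)'+2\tau\kappa^x+\langle\kappa,\kappa+2h\rangle\xi}{r}.
\end{equation}

By a \emph{chart} we mean any half-space model of $\Hyp$. The formulas above hold in every chart, and $\kappa$, $g$, $\E$, $L$ are intrinsic. Let $\varrho\colon\Hyp\to(0,\infty)$ be the coordinate $r$ of the original chart. In any chart,
\begin{equation}\label{eq:rho}
\varrho=\frac r{c_0+2k\cdot x+c_1(|x|^2+r^2)},\qquad c_0,c_1\ge0,\quad c_0c_1=|k|^2 .
\end{equation}
By uniqueness, \eqref{eq:flow} preserves the $O(2)$-symmetry of $F_\gamma$, and it becomes
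\begin{equation}\label{eq:curveflow}
\partial_t\gamma=-\frac{r}{2\varrho^4}\,g,\qquad\frac{d\E}{dt}=-\frac{\sigma^2}2,\qquad\text{where }\ \sigma^2:=\oint|g|^2\varrho^{-4}ds .
\end{equation}
For $\Ar=2\pi\oint\varrho^2ds$ and for the length, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:area}
\Big|\frac{d}{dt}\Ar\Big|\le C\sqrt\E\,\sigma,\qquad\Big|\frac{dL}{dt}\Big|\le\frac{\sqrt\E\,\sigma}{\min_\gamma\varrho^2}.
\end{equation}

\subsection{Tori of revolution in $\R^n$}

\begin{prop}\label{prop:gap}
A closed curve in $\Hyp$ with $g=0$ lies in a totally geodesic plane. If in addition $\E\le16$, then $F_\gamma$ is a Clifford torus.
\end{prop}

\begin{proof}
We work in the hyperboloid model, where $\gamma''=\gamma+\kappa$. Differentiation shows that the bivector
\[
J=\gamma\wedge\big(|\kappa|^2\gamma'+2\nabla\kappa\big)-2\gamma'\wedge\kappa
\]
is constant. If $J\wedge J=0$, then $\kappa\wedge\nabla\kappa=0$. By the equation $g=0$, the vector $\kappa$ then stays in a parallel line field, and $\gamma$ is planar.

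Otherwise $\gamma$ lies in the Lorentzian four-space that supports $J$. In a suitable orthonormal basis with $e_0$ timelike, $J=\lambda_1e_0\wedge e_1+\lambda_2e_2\wedge e_3$ with $\lambda_1\lambda_2\ne0$. Let $\pi_{ij}$ be the components of $\gamma\wedge\gamma'$. The identities $J\wedge\gamma\wedge\gamma'=0$ and $\langle J,\gamma\wedge\gamma'\rangle=-|\kappa|^2$ read
\[
\lambda_2\pi_{01}+\lambda_1\pi_{23}=0,\qquad\lambda_1\pi_{01}-\lambda_2\pi_{23}=|\kappa|^2>0 .
\]
So $\pi_{01}$ never vanishes and $\gamma_1/\gamma_0$ is strictly monotone. This is impossible for a closed curve.

For planar curves the last assertion is \cite[Proposition 2.4]{DMSS}, which rests on \cite{LS1,MSp}.
\end{proof}

\begin{prop}\label{prop:crit}
If $\liminf_{t\to T}L(\gamma(t))<\infty$, the flow converges to a Willmore torus of revolution.
\end{prop}

\begin{proof}
For $n=3$ this is \cite[Theorem 1.2]{DMSS}, and the proof carries over as follows. Let $L$ be bounded along $t_j\to T$. Let $R_j$ be the largest radius such that $\int|A|^2\le\varepsilon_0(n)$ in every ball of that radius at time $t_j$. By \cite[Theorem 3.1 and Lemma D.6]{DMSS}, which are stated in $\R^n$, the flow converges if $\operatorname{diam}f(t_j)\le CR_j$. Some closed ball of radius $R_j$ carries $\int|A|^2\geq\varepsilon_0$, and only boundedly many rotated copies of it can be disjoint. Hence $\min\varrho\le CR_j$, and the bound on $L$ gives the diameter bound.

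Along a convergent flow all derivatives of $A$ are bounded. Where $\varrho$ is minimal we have $|A|\ge1/\varrho$, so $\varrho$ is bounded below. Thus the profile curves subconverge smoothly to a profile curve of the limit.
\end{proof}

\section{The Willmore flow of tori of revolution}

Most statements in this section concern sequences of curves. We omit the index, and $o(\cdot)$, $O(\cdot)$ and constants refer to the sequence. Let $\iota(y)=y/|y|^2$. A tilde marks quantities that belong to the inverted curve $\tilde\gamma=\iota\circ\gamma$.

\subsection{Long profile curves}

\begin{definition}
A sequence of closed curves, each written in some chart, is in \emph{neck position} if $\limsup\E\le16$ and there are points $p$, $q$ at which $r$, $\tilde r$ attain their minima $\alpha$, $\beta$, such that
\[
\Lambda:=\tfrac12\log\tfrac1{\alpha\beta}\to\infty,\qquad|x(p)|\le C\Lambda\alpha,\qquad|\tilde x(q)|\le C\Lambda\beta .
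\]
These points cut $\gamma$ into two arcs $\gamma_\pm$. Let $a,b\in\mathbb S^{n-3}$ be the horizontal directions in which $\gamma_+$ leaves $p$ and $\tilde\gamma_+$ leaves $q$. We put $\delta:=\Lambda\alpha\beta$.
\end{definition}

A dilation of the chart multiplies $\alpha$ and $1/\beta$ by the same factor and preserves this definition. We call the chart \emph{balanced} if $\alpha=\beta=e^{-\Lambda}$.

\begin{lemma}\label{lem:necks}
\emph{(i)} If $\limsup\E\le16$ and $L\to\infty$, then in suitable charts the curves are in neck position with $x(p)=\tilde x(q)=0$.

\emph{(ii)} In neck position, $\E\to16$. In the balanced chart each arc $\gamma_\pm$ crosses the unit sphere exactly once, at a point tending to $(0,1)$. This divides $\gamma$ into four \emph{quarters}. Parametrize each of them over an interval $[0,s_1]$, starting at $p$ or $q$, and invert those that start at $q$. Then on each quarter
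\[
\int_0^{s_1}|h|^2ds\to0,\qquad\tau\ge-o(1),\qquad\tau(s_1)\to1 .
\]

\emph{(iii)} If $n=3$, the turning number is eventually $\pm(a+b)/2$.
\end{lemma}

\begin{proof}
(i) The curves contain arbitrarily long arcs on which $\int|\kappa|\to0$, so their hyperbolic diameter tends to infinity. Let $p,q$ realize it, and place them on the vertical axis with $p$ below $q$. Then $p$ is the lowest point of a ball about $q$ that contains $\gamma$. The same argument applies to $q$ after inversion.

(ii) Fix $\theta\in(0,1)$. By \eqref{eq:E} the set $\{|\tau|\le1-\theta\}$ has length at most $17/\theta$. Since $(\log r)'=\tau$,
\begin{equation}\label{eq:star}
\text{along an arc on which $\tau\le1-\theta$, $\log r$ increases by at most $17/\theta$.}
\end{equation}
Moreover $r$ is minimal at $p$, and $r(q)\ge c\Lambda^{-2}e^\Lambda$. So, starting at $p$ in either direction, $\tau$ reaches $1-\theta$ within bounded length. By \eqref{eq:bog} this initial arc has energy $4(1-\theta)+\int|h|^2$. The same holds at $q$ for $\tilde\gamma$, and the four arcs are eventually disjoint.

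Now let $\theta\to0$ slowly. We obtain $\E\to16$, and four initial arcs of length $o(\Lambda)$ on which $\int|h|^2\to0$ and at whose ends $\tau\to1$. On them $\tau'=|\xi|^2+h^r\ge-|h|^2/4$, so $\tau\ge-o(1)$. On the two connecting arcs $\int|\kappa|^2\to0$.

Traverse a connecting arc from the side of $p$. By \eqref{eq:bog}, $\tau$ can increase along it only by $o(1)$. So if $\tau\le1-2\theta$ at some point, with $\theta$ fixed again, then \eqref{eq:star} shows that $r\ge e^{-o(\Lambda)}r(q)>e^{\Lambda/2}$ from this point on. Hence $\{r\le e^{\Lambda/2}\}$ is an initial segment of the arc, and $\tau\to1$ uniformly on it. This proves the claim about the crossings. Integrating \eqref{eq:bog} over the four quarters gives $\int|h|^2\to0$.

(iii) Orient $\gamma$ so that it leaves $p$ along $\gamma_+$. Inside the unit circle the tangent turns by $a\pi+o(1)$. Outside, the tangent of $\tilde\gamma$ turns by $-b\pi+o(1)$. As $\arg\gamma'=\pi+2\arg\tilde\gamma-\arg\tilde\gamma'$, the tangent of $\gamma$ turns there by $b\pi+o(1)$.
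\end{proof}

\begin{cor}\label{cor:16}
If $\E(\gamma(t))\le16$ at some time, the flow converges to a Clifford torus.
\end{cor}

\begin{proof}
By Proposition \ref{prop:gap} we have $\E<16$ at later times. So $L$ stays bounded by Lemma \ref{lem:necks}, and Propositions \ref{prop:crit} and \ref{prop:gap} apply.
\end{proof}

\subsection{Expansion of the energy}
For a function $x(r)$ put
\[
\D x=rx_{rr}-x_r,\qquad \mathsf A[x]=x-\tfrac12rx_r,\qquad \mathsf B[x]=\frac{x_r}{2r}.
\]
The kernel of $\D$ is spanned by $1$ and $r^2$. We have $x=\mathsf A+\mathsf Br^2$ and
\begin{equation}\label{eq:AB}
\partial_r\mathsf A=-\tfrac12\D x,\qquad\partial_r\mathsf B=\tfrac12r^{-2}\D x .
\end{equation}
Let $I=[1/\Lambda,\Lambda]$, and let $\|\cdot\|$ be the norm of $L^2(I,dr/r)$. Replacing $\Lambda$ by $\Lambda+O(1)$ in $I$ will make no difference. A quantity is \emph{negligible} if it is $O(\Lambda^C\delta)$ for some $C$.

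\begin{prop}\label{prop:exp}
In neck position, $L=4\Lambda+4\log2+o(1)$, and thus $\delta=(1+o(1))Le^{-L/2}$. Assume in addition that
\begin{equation}\label{eq:hyp}
\E\le16+C\delta,\qquad1/C\le\beta/\alpha\le C\Lambda .
\end{equation}
Then the part of $\gamma_\pm$ with $r\in I$ is a graph $x_\pm(r)$ with $|x_\pm|+|\partial_rx_\pm|\le\Lambda^C\sqrt\delta$. The functions $\eta_\pm:=\D x_\pm\pm2(\alpha r^{-1}a+\beta rb)$ satisfy
\begin{equation}\label{eq:energy}
\E\ge16-32\,\delta\,a\cdot b+\|\eta_+\|^2+\|\eta_-\|^2+o(\delta).
\end{equation}
With $r_*=\sqrt{\alpha/\beta}$ we have, locally uniformly in $r\in(0,\infty)$,
\begin{align}
\mathsf A[x_\pm]&=x(p)\pm\Lambda\alpha a+o(\Lambda\alpha)+O\big((r+r_*)(\|\eta_\pm\|+(r+r_*)\beta)\big),\label{eq:A}\\
\mathsf B[x_\pm]&=\tilde x(q)\pm\Lambda\beta b+o(\Lambda\beta),\label{eq:B}
\end{align}
where the constant in $O(\cdot)$ is universal.
\end{prop}

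\begin{proof}
We work in the balanced chart until the last paragraph.

\textbf{Step 1. One quarter.} Consider the quarter of $\gamma_+$ at $p$. The stereographic coordinate $\omega=\xi/(1+\tau)$ of $\tg$ is bounded by Lemma \ref{lem:necks}, and it transforms the vector field $N$ into $-\omega$. With $z=\omega'+\omega$ we therefore have
\[
|h|=\frac{2|z|}{1+|\omega|^2},\qquad\tau=\frac{1-|\omega|^2}{1+|\omega|^2},\qquad\omega(0)=a .
\]
Write $z=2Pe^{s-s_1}+z_0$, with $P\in\R^{n-2}$ and $z_0\perp e^s$ in $L^2(0,s_1)$. Then $P\to0$, $z_0\to0$ in $L^2$, and
\begin{equation}\label{eq:omega}
\omega=e^{-s}a+P(e^{s-s_1}-e^{-s-s_1})+\psi,\qquad\psi'+\psi=z_0,\quad\psi(0)=\psi(s_1)=0 .
\end{equation}
In particular $\|\psi\|_{H^1}=\|z_0\|_{L^2}$. It follows that $\int|\tau-\tanh s|\,ds\le C\|z\|_{L^2}$, so
\begin{equation}\label{eq:cosh}
r=\alpha\cosh s\,\big(1+O(\|z\|_{L^2})\big).
\end{equation}
Thus $s_1=\Lambda+\log2+o(1)$, which gives the formula for $L$.

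\textbf{Step 2. Matching.} Let $Y^2$ be the sum of $\|z_0\|_{L^2}^2$ over the four quarters. We have $x'=r\xi=(1+o(1))\alpha e^s\omega$ uniformly, so \eqref{eq:omega} yields
\[
x(s_1)=x(p)+\Lambda\alpha a+P+o(\Lambda\alpha+|P|)+O(Y),\qquad\xi(s_1)=2P+o(|P|)+O(\alpha).
\]
At the crossing point this means $\mathsf A=x(p)+\Lambda\alpha a$ and $\mathsf B=P$, up to the same errors. At that point the inversion exchanges $\mathsf A$ and $\mathsf B$ up to $o(|\mathsf A|+|\mathsf B|)$. Comparing with the adjacent quarter, we find for the quarter of $\gamma_\pm$ at $p$ that
\begin{equation}\label{eq:P}
P=\tilde x(q)\pm\Lambda\beta b+o(\Lambda\alpha)+O(Y).
\end{equation}
The quarters at $q$ satisfy the same formula with $x(p)\pm\Lambda\alpha a$.

\textbf{Step 3. The energy.} By \eqref{eq:bog} the first quarter has energy $4\tau(s_1)+\int|h|^2$. Here
\[
4\tau(s_1)=4-8|P|^2-16e^{-s_1}P\cdot a+O(\alpha^2+|P|^4).
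\]
Using the orthogonality of $z_0$ and the bound $|\omega|^2\le C(e^{-2s}+|P|^2+Y^2)$, we get
\begin{multline*}
\int|h|^2ds=8|P|^2+\int\frac{4|z_0|^2\,ds}{(1+|\omega|^2)^2}\\+O\big(\Lambda\alpha^2|P|^2+\alpha|P|Y+(|P|^2+Y^2)(|P|^2+|P|Y)\big).
\end{multline*}
The terms $8|P|^2$ cancel. By \eqref{eq:P} all the errors are $o(\delta+Y^2)$, and so is $\alpha Y$. When the four quarters are added, the terms with $x(p)$ and $\tilde x(q)$ cancel as well. We obtain
\begin{equation}\label{eq:exact}
\E=16-32\,\delta\,a\cdot b+\sum_{\text{quarters}}\int\frac{4|z_0|^2\,ds}{(1+|\omega|^2)^2}+o(\delta+Y^2).
\end{equation}
Under \eqref{eq:hyp} it follows that $Y^2=O(\delta)$ and $P=O(\Lambda\alpha)$.

\textbf{Step 4. The graphs.} For $\Lambda^{-2}\le r\le\Lambda^2$, the graph property and the bounds on $x_\pm$ follow from \eqref{eq:omega}, applied to $\gamma$ and $\tilde\gamma$. In this range $\D x_\pm$, $\kappa^x$ and $\tilde\kappa^x$ agree up to errors that are negligible in $L^2$. On the first quarter they also agree with $2(\omega'-\omega)$. By \eqref{eq:omega} and \eqref{eq:cosh}, this equals $-2\alpha r^{-1}a+2(\psi'-\psi)$ up to a negligible error. The term $\beta rb$ has norm $O(\beta)=o(\sqrt\delta)$ on this quarter. So $\eta_+=2(\psi'-\psi)+o(\sqrt\delta)$ in $L^2$ there.

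Choose $s_*\in[\Lambda/4,\Lambda/2]$ with $|\psi(s_*)|^2=O(\delta/\Lambda)$. Then $\omega\to0$ on $[s_*,s_1]$, and
\[
\int_{s_*}^{s_1}|\psi'-\psi|^2ds=\int_{s_*}^{s_1}|z_0|^2ds+2|\psi(s_*)|^2 .
\]
The other quarters are treated in the same way, so \eqref{eq:exact} implies \eqref{eq:energy}.

Finally we return to the given chart, in which the crossings lie at height $(1+o(1))r_*$. At the crossings, Step 2 gives \eqref{eq:A} without the $O$-term, and \eqref{eq:B}. Integrating \eqref{eq:AB} from there gives both formulas in general. For \eqref{eq:B} we use that $\sqrt\delta/r_*=\sqrt\Lambda\,\beta$.
\end{proof}

\subsection{The force exerted by a neck}
Let $s=0$ at $p$, with $s$ increasing along $\gamma_+$. Let $J$ be the parameter interval of the two quarters at $p$.

\begin{lemma}\label{lem:flux}
In neck position and under \eqref{eq:hyp},
\[
|F(p)-8\beta b|\le o(\beta)+C\Theta,\qquad\text{where }\ \Theta:=\frac1\Lambda\int_J\Big|\int_0^s\frac{|g|}r\Big|\,ds .
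\]
\end{lemma}

\begin{proof}
The claim is invariant under dilations, so we use the balanced chart. It suffices to prove it along a subsequence. Put
\[
M=\max_J|H|+\Lambda\big(|F(p)|+\beta+\Theta\big).
\]
On compact intervals $\int|g|/r\le C\Theta=o(M)$, and $\kappa$ converges in $L^2$ to the curvature of the catenary $\tg=(a/\cosh s,\tanh s)$. By \eqref{eq:g}, $H/M$ converges locally uniformly to a bounded solution of $2\nabla^2y+\langle\kappa,y\rangle\kappa=0$ along the catenary. In the plane of the catenary this equation is $y''+2\cosh^{-2}(s)\,y=0$, with solutions $\tanh s$ and $s\tanh s-1$. In the other directions it is $y''=0$. So the limit is the normal part of a constant horizontal vector $v$. Its horizontal component is $v+O(e^{-2|s|})$.

For $|s|\ge S\ge1$ we have $|H^r|\le C|\xi||H|$. By \eqref{eq:flux},
\[
|2(H^x)'-F|\le CM\big(|\xi|^2+|\xi||h|\big),
\]
and the integral of the right-hand side over $J\cap\{|s|\ge S\}$ is at most $(Ce^{-2S}+o(1))M$. We integrate, use $F'=g^x/r$, and let $S\to\infty$ slowly. This gives
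\begin{equation}\label{eq:Hlin}
H^x(s)=Mv+\tfrac12sF(p)+O(\Lambda\Theta)+o(M)\qquad\text{for } s\in J,\ |s|\ge S .
\end{equation}
On the two outermost unit intervals of $J$ we have $H^x=4\mathsf B[x_\pm]+\D x_\pm/r$ up to a negligible error, and $\D x_\pm=O(\sqrt\delta)$ in $L^2$. Averaging \eqref{eq:Hlin} over these intervals and using \eqref{eq:B}, we find
\[
Mv\pm\tfrac12\Lambda F(p)=4\tilde x(q)\pm4\Lambda\beta b+O(\Lambda\Theta)+o(M).
\]
Together with \eqref{eq:Hlin} this shows that $M\le C\Lambda(\beta+\Theta)$. Subtracting the two equations now proves the claim.
\end{proof}

We next choose charts that suit the weight $\varrho$. Let $\limsup\E\le16$ and $L\to\infty$. Take the balanced chart of Lemma \ref{lem:necks}(i), with $p,q$ labelled so that $\varrho(p)\le\varrho(q)$. Then $c_1\le c_0$ in \eqref{eq:rho}. Along a subsequence, $\Lambda c_1/c_0$ is bounded or tends to infinity. We dilate the chart by $\Lambda^{-1/2}$ in the first case and by $\sqrt{c_1/c_0}$ in the second. Then we rescale the torus in $\R^n$ so that $c_0=1$, and write $\mu=c_1$. We call the resulting charts \emph{adapted}. They are of two types:
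\begin{itemize}
\item[] \emph{Type I:} $\beta=\Lambda\alpha=\sqrt\delta$, and $\mu$ converges in $[0,\infty)$.
\item[] \emph{Type II:} $\alpha\le\beta=o(\Lambda\alpha)$, and $\mu=1$.
\end{itemize}
On the graphs over $I$ we have $\varrho=(1+o(1))\,r/(1+\mu r^2)$. Put
\[
d\m=\frac{r\,dr}{(1+\mu r^2)^4},\qquad u=\frac{x_+-x_-}2,\qquad\eta=\frac{\eta_+-\eta_-}2,\qquad G=\frac{g^x_+-g^x_-}2 ,
\]
where $g_\pm$ is the restriction of $g$ to the graph $x_\pm$. Let $\mathcal T$ be the space of smooth compactly supported functions on $[0,\infty)$ that are constant near $0$. If $\lim\mu>0$, we add $1$ and $r^2$ to this space. For $\varphi\in\mathcal T$ let $\varphi_\infty=\lim_{r\to\infty}\varphi/r^2$.

\begin{lemma}\label{lem:grad}
Let the curves be in neck position and satisfy \eqref{eq:hyp}, in charts with $c_0=1$ and convergent $\mu$. Then for $\varphi\in\mathcal T$,
\[
\int_IG\varphi\,\frac{dr}{r^2}=2\int_I\eta\,\D\varphi\,\frac{dr}r-16\big(\varphi(0)\beta b+\varphi_\infty\alpha a\big)+o(\beta+\sigma).
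\]
\end{lemma}

\begin{proof}
Where $r\le\Lambda$ we have $\varrho\le Cr$, so $|\int_0^s|g|/r|\le C\sigma r(s)$. Hence $\Theta\le C\sigma/\Lambda$, and the part of the curve with $r\le1/\Lambda$ contributes only $O(\sigma/\Lambda)$ to $\int|g|/r$.

Let $\varphi$ have compact support. We integrate by parts twice and use the second formula in \eqref{eq:flux}. Up to a negligible error this gives
\[
\int_{\gamma_\pm}\frac{g^x}r\,\varphi(r)\,ds=\int_{\gamma_\pm}F'\varphi(r)\,ds=\mp F(p)\varphi(0)+2\int\D x_\pm\,\D\varphi\,\frac{dr}r .
\]
Now $\D u=\eta-2(\alpha r^{-1}a+\beta rb)$, while $\int\D\varphi\,dr=2\varphi(0)$ and $\int r^{-2}\D\varphi\,dr=0$. The claim follows from Lemma \ref{lem:flux}.

Let $\lim\mu>0$. For $\varphi=1$ we apply the same computation to $\chi(r/\Lambda)$, where the cutoff $\chi$ equals $1$ near $0$ and is supported in $[0,1)$. The integral containing $\eta$ is then $O(\sqrt\delta/\Lambda)=o(\beta)$. Removing the cutoff costs at most $C\sigma\|1-\chi(r/\Lambda)\|_{L^2(\m)}=o(\sigma)$.

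The case $\varphi=r^2$ is the case $\varphi=1$ for $\tilde\gamma$. Where $\tilde r\le\Lambda$ we have $\varrho\le C\min(\tilde r,1/\tilde r)$. So $\tilde\Theta\le C\sigma\log\Lambda/\Lambda$, and the same argument applies.
\end{proof}

\subsection{Motion of the necks}

\begin{prop}\label{prop:escape}
Consider a sequence of flows whose initial curves are written in adapted charts and satisfy
\[
L\to\infty,\qquad\E\le16+(32+o(1))\delta,\qquad\liminf a\cdot b>-1 .
\]
Then all but finitely many of these flows reach $\E<16$.

If moreover $\alpha/\beta\to1$ and $a=b$ initially, then $L(\gamma(t))=L(\gamma(0))-128\,t/\Lambda+o(1)$ uniformly for $0\le t\le\Lambda$.
\end{prop}

\begin{proof}
We keep the charts fixed in time and pass to subsequences freely. Let $\alpha_0,\beta_0,\delta_0$ and $\Lambda$ denote the initial values. Let $a_0,b_0$ be the limits of the initial directions, and let $\nu=\lim\alpha_0/\beta_0$. We measure time in units of $\delta_0/\beta_0^2$, which equals $1$ in Type I. We will show that
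\begin{equation}\label{eq:conv}
\frac{u(t)-u(0)}{\Lambda\alpha_0}\to Z(t),\qquad\frac{\alpha a}{\alpha_0}\to\ba(t),\qquad\frac{\beta b}{\beta_0}\to\bb(t),
\end{equation}
where $Z,\ba,\bb$ solve the linear problems of Steps 1 and 2. In those two steps $\m$ is formed with $\lim\mu$, integrals are taken over $(0,\infty)$, and $\langle\cdot,\cdot\rangle$ is the product of $L^2(\m)$. In both we prove that
\begin{equation}\label{eq:goal}
\ba(t)\ne0,\quad\bb(t)\ne0\quad\text{for all }t\ge0,\qquad\int_0^\infty\|\partial_tZ\|_{L^2(\m)}^2dt=\infty .
\end{equation}

\textbf{Step 1. The limit problem in Type I.} Let $\eta_0$ be the weak limit of $\eta(0)/\sqrt{\delta_0}$. Since $2\|\eta\|^2\le\|\eta_+\|^2+\|\eta_-\|^2$, inequality \eqref{eq:energy} gives
\begin{equation}\label{eq:eta0}
\|\eta_0\|^2\le16(1+a_0\cdot b_0).
\end{equation}
Let $\mathcal V=\{\varphi\in L^2(\m):\|\D\varphi\|<\infty\}$. We have $\D(ry(\log r))=\ddot y-y$. So every $\varphi\in\mathcal V$ has the form $k_0+k_1r^2+ry(\log r)$ with $y\in H^2(\R)$. Hence $\varphi(0)=\lim_{r\to0}\mathsf A[\varphi]$ is a bounded functional on $\mathcal V$. It also follows that $\mathcal T$ is dense in $\mathcal V$ if $\mu>0$. This remains true for $\mu=0$, where $\mathcal V$ consists of the radial functions in $H^2(\R^2)$.

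The limit problem is $Z|_{t=0}=0$, $\ba=a_0+Z(t,0)$, $\bb=b_0$, and
\begin{equation}\label{eq:limI}
\langle\partial_tZ,\varphi\rangle+\int\D Z\,\D\varphi\,\frac{dr}r=\ell(\varphi):=8\varphi(0)b_0-\int\eta_0\,\D\varphi\,\frac{dr}r\qquad(\varphi\in\mathcal V).
\end{equation}
Let $\mathcal S\ge0$ be the self-adjoint operator associated with the form $\|\D\varphi\|^2$. The unique solution of \eqref{eq:limI} is $Z(t)=\int_0^te^{-t'\mathcal S}\ell\,dt'$. Testing with $\chi(r/R)$ for $R\to\infty$ shows that $|\ell(\varphi)|$ is not bounded by a multiple of $\|\D\varphi\|$. By the spectral theorem, the integral in \eqref{eq:goal} therefore diverges.

Fix $t>0$ and let $\zeta=\int_0^te^{-t'\mathcal S}\mathrm{ev}_0\,dt'\in\mathcal V$, where $\mathrm{ev}_0$ is evaluation at $0$. Then $Z(t,0)=\ell(\zeta)$. If $\mathfrak n$ is the spectral measure of $\mathrm{ev}_0$, then
\[
\|\D\zeta\|^2=\int\frac{(1-e^{-t\lambda})^2}\lambda\,d\mathfrak n<\int\frac{1-e^{-t\lambda}}\lambda\,d\mathfrak n=\zeta(0).
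\]
Suppose that $\ba(t)=0$. Then \eqref{eq:eta0} gives
\[
16\zeta(0)(1+a_0\cdot b_0)\le|a_0+8\zeta(0)b_0|^2=\Big|\int\eta_0\,\D\zeta\,\frac{dr}r\Big|^2\le16(1+a_0\cdot b_0)\|\D\zeta\|^2 .
\]
This is impossible because $a_0\cdot b_0>-1$. So \eqref{eq:goal} holds.

\textbf{Step 2. The limit problem in Type II.} Now $Z=Z_0(t)+Z_1(t)r^2$ with $Z|_{t=0}=0$, $\ba=a_0+Z_0$, $\bb=b_0+\nu Z_1$, and
\begin{equation}\label{eq:limII}
\langle\partial_tZ,1\rangle=8\bb,\qquad\langle\partial_tZ,r^2\rangle=8\nu\ba .
\end{equation}
Since $\langle1,1\rangle=\langle r^2,r^2\rangle=\frac16$ and $\langle1,r^2\rangle=\frac1{12}$, this gives
\begin{equation}\label{eq:ode}
\partial_t\ba=32(2\bb-\nu\ba),\qquad\partial_t\bb=32\nu(2\nu\ba-\bb).
\end{equation}
The off-diagonal coefficients are nonnegative. So $\ba$ and $\bb$ are nontrivial nonnegative combinations of $a_0$ and $b_0$, and they do not vanish because $a_0\neq-b_0$. Moreover
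\[
\partial_t(Z_0+Z_1)=32(\nu\ba+\bb)=32e^{32\nu t}(\nu a_0+b_0).
\]
Again \eqref{eq:goal} holds.

\textbf{Step 3. Convergence.} Fix $t_*<\infty$ and a large $K$. For each flow of the sequence, let $t_K\le t_*$ be the largest time up to which there are minimum points $p,q$ with
\begin{equation}\label{eq:K}
\frac\alpha{\alpha_0},\ \frac\beta{\beta_0}\in[K^{-1},K],\qquad|x(p)|\le K\Lambda\alpha_0,\qquad|\tilde x(q)|\le K\Lambda\beta_0 .
\end{equation}
Proposition \ref{prop:exp} and Lemma \ref{lem:grad} apply along any sequence of times in $[0,t_K]$. They therefore hold uniformly on these intervals. In particular $L\le4\Lambda+C_K$, so the flow exists beyond $t_K$ by Proposition \ref{prop:crit}.

By \eqref{eq:curveflow} and \eqref{eq:energy},
\begin{equation}\label{eq:diss}
\int_0^{t_K}\Big\|\frac{\partial_tx_\pm}{\Lambda\alpha_0}\Big\|^2_{L^2(I,\m)}dt\le2\,\frac{\E(0)-\E(t_K)}{\delta_0}\le64\Big(1+\frac{\delta(t_K)}{\delta_0}\Big)+o(1).
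\end{equation}
Thus the first quantity in \eqref{eq:conv}, extended by zero outside $I$, converges weakly in $L^2(\m)$, uniformly on $[0,t_K]$. We call its limit $Z$ and have to identify it. From \eqref{eq:curveflow} and Lemma \ref{lem:grad} we get, for $\varphi\in\mathcal T$,
\begin{equation}\label{eq:weak}
\frac d{dt}\int_I\frac{u\varphi}{\Lambda\alpha_0}\,d\m=-\int_I\frac\eta{\beta_0}\,\D\varphi\,\frac{dr}r+8\varphi(0)\frac{\beta b}{\beta_0}+8\varphi_\infty\frac{\alpha a}{\beta_0}+o\Big(1+\frac\sigma{\beta_0}\Big).
\end{equation}
The middle term of \eqref{eq:diss} equals $\int_0^{t_K}(\sigma/\beta_0)^2dt$. So the error in \eqref{eq:weak} tends to zero in $L^1$.

In Type I the graphs move by $O(\Lambda\alpha_0)=o(\Lambda\beta_0)$ in $L^2_{\rm loc}$. Averaging \eqref{eq:B} against a bump function shows that $\beta b/\beta_0\to b_0$. As $\alpha/\beta_0\to0$, it follows that $\eta/\beta_0\rightharpoonup\eta_0+\D Z$. So $Z$ is bounded in $\mathcal V$, and \eqref{eq:weak} becomes \eqref{eq:limI}. Passing to the limit in \eqref{eq:A} and then letting $r\to0$ gives $\alpha a/\alpha_0\to a_0+Z(t,0)$.

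In Type II we have $\beta_0\le\sqrt{\delta_0}=o(\Lambda\alpha_0)$. Hence $\D Z=0$, and \eqref{eq:A}, \eqref{eq:B} give $\ba=a_0+Z_0$ and $\bb=b_0+\nu Z_1$. Taking $\varphi=1$ and $\varphi=r^2$ in \eqref{eq:weak} gives \eqref{eq:limII}.

This proves \eqref{eq:conv} on $[0,t_K]$. By \eqref{eq:goal}, the ratios $\alpha/\alpha_0$ and $\beta/\beta_0$ eventually have positive upper and lower bounds that do not depend on $K$. Then \eqref{eq:diss} and \eqref{eq:energy} bound the displacement of the graphs and the norms $\|\eta_\pm\|$ independently of $K$. Add \eqref{eq:A} for the two graphs, do the same with \eqref{eq:B}, and average against a bump function. Since $x(p)=\tilde x(q)=0$ initially, we find that $|x(p)|/(\Lambda\alpha_0)$ and $|\tilde x(q)|/(\Lambda\beta_0)$ are also bounded independently of $K$. By \eqref{eq:cosh}, any other minimum points lie within arc length $o(1)$ of $p$ and $q$. So for large $K$ the conditions \eqref{eq:K} hold strictly at $t_K$, and therefore $t_K=t_*$.

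\textbf{Step 4. Conclusion.} By \eqref{eq:goal} we can choose $t_*$ with $\int_0^{t_*}\|\partial_tZ\|^2_{L^2(\m)}dt>66$. The first inequality in \eqref{eq:diss} then shows that eventually $\E(t_*)\le\E(0)-33\delta_0<16$.

Under the additional hypothesis we are in Type II, and the unit of time is $(1+o(1))\Lambda$. By \eqref{eq:ode}, $\ba=\bb=e^{32t}a_0$. The last assertion follows because $L=2\log(4/\alpha\beta)+o(1)$.
\end{proof}

\subsection{Optimality}

\begin{lemma}\label{lem:test}
Let $a,b\in\mathbb S^{n-3}$. For every large $L$ there is a curve of length $L$, in neck position with directions $a$ and $b$, such that
\[
\E=16-\big(32\,a\cdot b+o(1)\big)Le^{-L/2}.
\]
If $a=b$, the curve can be chosen invariant under $\iota$.
\end{lemma}

\begin{proof}
Let $\alpha=e^{-\Lambda}$, and let $\chi$ be smooth with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. For $\alpha\le r\le\frac12$ put
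\[
x_\pm(r)=\pm\big(\alpha\operatorname{arcosh}(r/\alpha)\,a+\Lambda\alpha\,\chi(r/\alpha)\,r^2b\big).
\]
Define $\tilde x_\pm(\tilde r)$ in the same way, with $a$ and $b$ exchanged. Near $r=\frac12$ and $r=2$ these pieces agree with $\pm\Lambda\alpha(a+r^2b)$ up to $O(\alpha)$ in $C^2$. We join them by graphs with the same property, symmetrically if $a=b$.

On the first quarter $h^x=4\Lambda\alpha rb$, up to an error that is negligible for $r\le\frac12$ and $O(\alpha)$ elsewhere. The other quarters are analogous. So $\E\to16$ by \eqref{eq:bog}, and the curves are in neck position. By \eqref{eq:cosh}, $z$ differs from a multiple of $e^s$ by $O(\alpha)$ in $L^2$. Hence $Y^2=O(\alpha^2)=o(\delta)$, and \eqref{eq:exact} gives the energy. The length depends continuously on $\Lambda$, so every large value occurs.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:exact}}

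\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (2) fails along a sequence with $L\to\infty$, and pass to adapted charts. By \eqref{eq:energy}, $\liminf a\cdot b\ge-\vartheta>-1$. Proposition \ref{prop:escape} and Corollary \ref{cor:16} give a contradiction.

Suppose that (1) fails for every $c$. By (2) and Corollary \ref{cor:16}, there are flows with bounded initial length, with $\E(0)\to16$, and with $\E(t)>16$ for all $t$. Then $\int_0^T\sigma^2dt\to0$. Normalize the initial area to $1$. As long as $t\le1$ and $L\le L(0)+1$, the area is $1+o(1)$ by \eqref{eq:area}, and so $\varrho$ is bounded above and below. Then \eqref{eq:area} gives $L=L(0)+o(1)$. By Proposition \ref{prop:crit} the flows exist on $[0,1]$, and these bounds persist there.

Choose times in $[0,1]$ at which $\sigma\to0$. Testing \eqref{eq:g} with $\kappa$ and interpolating bounds $\kappa$ in $H^1$, and then in $H^2$. After translations, the curves subconverge in $H^4$ to a closed curve with $g=0$ and $\E=16$. This contradicts Proposition \ref{prop:gap}.

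Finally take $b=-a$ in Lemma \ref{lem:test}, with $n=3$. These tori have $\W=8\pi+(16\pi+o(1))Le^{-L/2}$, and their turning number is zero by Lemma \ref{lem:necks}(iii). Their flows stay in $\R^3\subset\R^n$ and do not converge \cite[Section 3.6]{DMSS}. So (2) fails for $\vartheta>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The examples just given bound $\W_8(L)$ from above, and Theorem \ref{thm:main}(2) bounds it from below. Suppose that no $\vartheta>1$ and $L_0$ as in the statement exist. Then there are curves of nonzero turning number with $L\to\infty$ and $\E\le16+(32+o(1))Le^{-L/2}$ whose flows do not converge to a Clifford torus. By Lemma \ref{lem:necks}(iii) they have $a=b$. This contradicts Proposition \ref{prop:escape} and Corollary \ref{cor:16}.

If $\W(f_0)<\W_8(L)$, the turning number is not zero, and for large $L$ the energy lies in the range just treated.
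\end{proof}

\subsection{Proof of Theorem \ref{thm:time}}
Write $y=16-\E$ and $\mathfrak s=\Ar\cdot\sigma$. Both quantities are scale invariant.

\begin{lemma}\label{lem:loj}
\emph{(i)} As $y\searrow0$, we have $\mathfrak s^2\ge(1024\pi^2-o(1))\,y/|\log y|$ uniformly over all closed curves.

\emph{(ii)} If $y\ge y_0>0$, then $\mathfrak s^2\ge c(n,y_0)(\E-4\pi)$.
\end{lemma}

\begin{proof}
(i) Take a sequence with $y\searrow0$. If $L$ is bounded, the compactness argument in the proof of Theorem \ref{thm:main} shows that $\mathfrak s\ge c$. So let $L\to\infty$ and use adapted charts, in which $\Ar\ge c$. By \eqref{eq:energy}, $y\le(32+o(1))\Lambda e^{-2\Lambda}$. Hence $2\Lambda\le(1+o(1))|\log y|$ and
\[
\alpha\beta\ge(1-o(1))\frac y{16|\log y|}.
\]
It remains to show that $\mathfrak s^2\ge(4096-o(1))(2\pi)^2\alpha\beta$. The function $V=(1+\mu r^2)^4r^{-3}G$ satisfies
\[
\int_I V\varphi\,d\m=\int_IG\varphi\,\frac{dr}{r^2},\qquad\sigma^2\ge(2-o(1))\|V\|^2_{L^2(I,\m)} .
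\]

In Type I we apply Lemma \ref{lem:grad} to a cutoff $\chi(r/R)$ with $R$ large and fixed. The term containing $\eta$ is $O(\beta/R)$. So $\sigma^2\ge c\beta^2=c\Lambda\alpha\beta$, which is more than we need.

In Type II we have $\Ar\to2\pi$. We apply Lemma \ref{lem:grad} to $1$ and $r^2$. The inverse of their Gram matrix has diagonal entries $8$ and off-diagonal entries $-4$. Bessel's inequality therefore gives
\[
\sigma^2\ge(2-o(1))\cdot256\cdot8\,(\alpha^2+\beta^2-\alpha\beta\,a\cdot b)\ge(4096-o(1))\alpha\beta .
\]

(ii) Now $L$ is bounded by Lemma \ref{lem:necks}, so $\mathfrak s$ is comparable to $\|g\|_{L^2(ds)}$. If $\mathfrak s\to0$, the curves subconverge in $H^4$, modulo isometries, to the circle of curvature $\sqrt2$. This circle has length $2\pi$. The linearization of $g$ at it is $2(\partial_s^2+1)(\partial_s^2+2)$ in its plane and $2\partial_s^2(\partial_s^2+1)$ in each other normal direction. The kernel has dimension $3n-7$, which is the dimension of the manifold of all such circles. So the $H^4$-distance to this manifold is at most $C\|g\|_{L^2}$, and $\E-4\pi\le C\|g\|_{L^2}^2$.
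\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By \eqref{eq:curveflow} and \eqref{eq:area},
\[
\frac{dy}{dt}=\frac{\mathfrak s^2}{2\,\Ar^2},\qquad|d\log\Ar|\le\frac C{\mathfrak s}\,dy .
\]
By Lemma \ref{lem:loj}, $1/\mathfrak s$ is bounded by an integrable function of $y\in(0,16-4\pi)$. So the area stays between $1/C$ and $C$. If $y_0$ is small, it is close to $1$ as long as $y\le y_0$. In that range Lemma \ref{lem:loj}(i) gives
\[
\frac d{dt}(\log y)^2\le-1024\pi^2+o(1),
\]
where $o(1)\to0$ as $y_0\to0$. Once $y\ge y_0$, Lemma \ref{lem:loj}(ii) makes $\E-4\pi$ decay exponentially. This proves the upper bound for $t(\varepsilon)$ and the decay estimate.

For the lower bound take the planar $\iota$-invariant curve of Lemma \ref{lem:test} with $a=b$ and $L=2|\log\varepsilon|$. It has $\W\le8\pi-\varepsilon$ for small $\varepsilon$. Move it by an isometry of the hyperbolic plane so that $\iota$ becomes a Euclidean reflection and the area is $1$. The flow preserves this symmetry and the turning number.

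Consider the flow as long as $L\ge\sqrt{L(0)}$. There $\E=16-o(1)$ by Lemma \ref{lem:necks}, so $\W>w$ and the area is $1+o(1)$. The measure $|\kappa|^2ds$ concentrates in two bumps $4\cosh^{-2}(s)\,ds$, centred at $p$ and $q$. The reflection therefore permutes $p$ and $q$ up to $o(1)$. It exchanges them initially, and by continuity it continues to do so. Hence $\varrho(p)/\varrho(q)\to1$. So at each of these times the adapted chart is of Type II with $\alpha/\beta\to1$ and $a=b$, and its normalization has area $2\pi+o(1)$.

We apply the last part of Proposition \ref{prop:escape} and rescale to area $1$. It shows that $L$ decreases by $128+o(1)$ in time $(1+o(1))L/(16\pi^2)$. Summing these times, the flow needs the time
\[
(1+o(1))\frac{L(0)^2}{4096\pi^2}=(1+o(1))\frac{(\log\varepsilon)^2}{1024\pi^2}
\]
to reach $L=\sqrt{L(0)}$. This is the lower bound for $t(\varepsilon)$.
\end{proof}

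\section{An application: the least energy in a conformal class}

In \cite[Section 4]{DMSS} the flow is used to show that every rectangular conformal class contains a torus of revolution with energy below $8\pi$. The expansion of Section 3 determines the largest possible gain for degenerating classes, and shows that to leading order it does not depend on the codimension.

\begin{cor}
Let $n\ge3$. As $\lambda\to\infty$, the infimum of $\W$ over tori of revolution in $\R^n$ with $L=2\pi\lambda$ is
\[
8\pi-(32\pi^2+o(1))\,\lambda e^{-\pi\lambda}.
\]
In particular, this is an upper bound for the least Willmore energy of a conformal immersion of $\mathbb C/(\mathbb Z+i\lambda\mathbb Z)$ into $\R^3$.
\end{cor}

\begin{proof}
The upper bound is Lemma \ref{lem:test} with $a=b$. The lower bound follows from Lemma \ref{lem:necks}(i) and \eqref{eq:energy}.
\end{proof}

\end{document}
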